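\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,indentfirst,geometry}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Sym{\mathrm{Sym}}
\def\Alt{\mathrm{Alt}}
\def\Aut{\mathrm{Aut}}
\def\sgn{\mathrm{sgn}}

\begin{document}

\sloppy

\hfill{16T25, 20N99 (MSC2020)}

\begin{center}
{\Large
Skew left braces, Rota---Baxter groups, \\
and Cayley's theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
V.~G.~Bardakov and V.~Gubarev proved in 2021 that each skew left brace embeds into a Rota---Baxter group.
Their proof uses the $\lambda$-action of the brace, a semidirect product, and an exact factorization of this product.
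We give a proof of a few lines directly from the axioms.
The multiplicative group of a skew left brace~$G$ defines a Rota---Baxter operator on the symmetric group $\Sym(G)$,
and the Cayley embedding of the additive group is the required embedding.
As a consequence, each finite skew left brace is a subbrace of a finite simple one.

{\it Keywords}:
skew left brace, Rota---Baxter group, symmetric group, regular representation.
\end{abstract}

\section{Introduction}

Braces, due to W.~Rump~\cite{Rump}, and skew left braces, due to L.~Guarnieri and L.~Vendramin~\cite{GV},
are sets with two compatible group operations. They produce set-theoretical solutions to the Yang---Baxter equation.
Rota---Baxter groups came from Lie theory, in the work of L.~Guo, H.~Lang, and Y.~Sheng~\cite{GLS}.

In 2021, V.~G.~Bardakov and V.~Gubarev~\cite{BG} linked these two subjects.
They observed that a Rota---Baxter group $(H,B)$ carries a skew left brace $H(B)$.
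Not all skew left braces have this form, see~\cite{CS} for the obstruction.
The main theorem of~\cite{BG} (Theorem~3.6 there) says that all of them are subbraces of such ones:
{\it each skew left brace embeds into a Rota---Baxter group.}

The proof in~\cite{BG} starts from two facts about a skew left brace $(G,\cdot,\circ)$:
the maps $\lambda_a(b)=a^{-1}(a\circ b)$ are automorphisms of $(G,\cdot)$, and $a\mapsto\lambda_a$ is a homomorphism on $(G,\circ)$.
These facts give a semidirect product $\widetilde G=(G,\circ)\ltimes(G,\cdot)$.
One then finds an exact factorization of $\widetilde G$, applies a result of~\cite{GLS} to turn it into a Rota---Baxter operator,
and computes the resulting product in coordinates.
A subgroup of the holomorph may replace $\widetilde G$, see~\cite[Remark~3.9]{BG}.

The same construction is presented in the monograph~\cite{BES} and, in 2026, in~\cite[\S2.1]{MZL}.
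Another route goes through relative Rota---Baxter operators.
N.~Rathee and M.~Singh~\cite{RS} showed that each skew left brace comes from such an operator,
and by~\cite[Proposition~3.1]{BKSZZ} a relative operator lifts to an ordinary one on a semidirect product, see also~\cite{BS}.
This route also needs both facts about $\lambda$ and the group~$\widetilde G$.

The aim of this note is to prove the theorem without these ingredients.
We work in the symmetric group $\Sym(G)$, so there is no group or action to construct. The operator is
$$
B(f)=f^{-1}M_{f(e)},\quad\mbox{where } M_a(x)=a\circ x,
$$
and the embedding sends $a$ to the translation $x\mapsto ax$.
The Rota---Baxter identity for $B$ is one cancellation, and the statement that the embedding respects $\circ$ is the brace axiom itself.
The Rota---Baxter group obtained depends only on $(G,\circ)$.

The objects involved are not new.
Pairs of regular permutation groups, one normalizing the other, go back to C.~Greither and B.~Pareigis~\cite{GP}.
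They are a standard way to describe skew left braces, see~\cite[\S4]{GV},~\cite{SV}, and~\cite[\S2]{ST}.
The operator $B$ is a splitting operator in the sense of~\cite{GLS}, the type used in~\cite{BG},
and its formula is similar to that of~\cite[Proposition~3.1]{BKSZZ}.
The point that I have not found in the literature is that the operator can be defined on the whole symmetric group,
without reference to the additive group, and that Cayley's embedding then proves the theorem.

The {\bf outline} is as follows.
In~\S2, we fix the definitions.
In~\S3, we prove the embedding theorem.
In~\S4, we recover the additional properties of the embedding from~\cite{BG} and give an application to simple skew left braces.

\section{Preliminaries}

\subsection{Rota---Baxter operators on groups}

For a group $H$ and an arbitrary map $B\colon H\to H$, put
$$
f\circ_B g=fB(f)gB(f)^{-1},\quad f,g\in H.
$$

\begin{definition}[\cite{GLS}]
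The map $B$ is a {\it Rota---Baxter operator} (RB-operator) if
\begin{equation}\label{RB}
B(f\circ_B g)=B(f)B(g)
\end{equation}
for all $f,g\in H$. In this case, $(H,B)$ is a {\it Rota---Baxter group} (RB-group).
\end{definition}

An {\it RB-subgroup} of $(H,B)$ is a subgroup of $H$ which $B$ maps into itself.

\subsection{Skew left braces}

\begin{definition}[\cite{GV}]
A {\it skew left brace} is a set $G$ with two group operations, $\cdot$~(additive) and $\circ$~(multiplicative), such that
\begin{equation}\label{brace}
a\circ(bc)=(a\circ b)\,a^{-1}(a\circ c)
\end{equation}
for all $a,b,c\in G$. Juxtaposition and $a^{-1}$ refer to $(G,\cdot)$.
\end{definition}

Let $e$ be the identity of $(G,\cdot)$. Taking $b=c=e$ in~\eqref{brace}, we get $a\circ e=a$.
So $e$ is also the identity of $(G,\circ)$.

\section{Embedding into a Rota---Baxter group}

The following known fact gives the theorem its meaning. Its proof is included for completeness.

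\begin{proposition}[\cite{BG,GLS}]\label{induced}
If $(H,B)$ is an RB-group, then $H(B)=(H,\cdot,\circ_B)$ is a skew left brace.
\end{proposition}

\begin{proof}
By~\eqref{RB}, $B(e)=B(e)^2$. Hence $B(e)=e$, and $e$ is an identity for $\circ_B$.
Again by~\eqref{RB}, both $(f\circ_B g)\circ_B h$ and $f\circ_B(g\circ_B h)$ equal $fB(f)gB(g)hB(g)^{-1}B(f)^{-1}$.
The element $B(f)^{-1}f^{-1}B(f)$ is a right inverse of $f$, so $(H,\circ_B)$ is a group.
Finally,~\eqref{brace} holds since the map $g\mapsto f^{-1}(f\circ_B g)$ is a conjugation.
\end{proof}

An {\it embedding} of a skew left brace $G$ into an RB-group $(H,B)$ is an injective map $G\to H(B)$ which preserves both operations.

Let $\Sym(G)$ be the group of all bijections of the set $G$, with the product $(fg)(x)=f(g(x))$.
For $a\in G$, define $L_a,M_a\in\Sym(G)$ by
$$
L_a(x)=ax,\quad M_a(x)=a\circ x.
$$

\begin{theorem}\label{main}
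Let $(G,\cdot,\circ)$ be a skew left brace. Then
$$
B(f)=f^{-1}M_{f(e)}
$$
is an RB-operator on $\Sym(G)$, and $L\colon a\mapsto L_a$ is an embedding of $G$ into the RB-group $(\Sym(G),B)$.
\end{theorem}

\begin{proof}
Let $f,g\in\Sym(G)$, $a=f(e)$, and $b=g(e)$. By the definition of $B$,
\begin{equation}\label{product}
f\circ_B g=M_a\,g\,M_a^{-1}f.
\end{equation}
The four factors act on $e$ in turn as $e\mapsto a\mapsto e\mapsto b\mapsto a\circ b$.
Since $M_{a\circ b}=M_aM_b$, we get
$$
B(f\circ_B g)=f^{-1}M_a\,g^{-1}M_a^{-1}M_{a\circ b}=f^{-1}M_a\,g^{-1}M_b=B(f)B(g).
$$

We have $L_aL_b=L_{ab}$ and $L_a(e)=a$, so $L$ preserves $\cdot$ and is injective.
As an equality of functions of $c$, the axiom~\eqref{brace} reads $M_aL_b=L_{a\circ b}L_a^{-1}M_a$.
Thus, by~\eqref{product},
\begin{equation}\label{circ}
L_a\circ_B L_b=M_aL_bM_a^{-1}L_a=L_{a\circ b}.\qedhere
\end{equation}
\end{proof}

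\begin{remark}
The first half of the proof uses only the group $(G,\circ)$.
So all skew left braces with a given multiplicative group embed into the same RB-group.
The second half is reversible: a group operation $\cdot$ on $G$ with identity $e$ satisfies~\eqref{brace}
if and only if its Cayley embedding takes $\circ$ to $\circ_B$.
\end{remark}

\begin{example}
Consider the brace $(\mathbb Z,+,\circ)$ with $a\circ b=a+(-1)^ab$, which was treated in~\cite{BG}.
For $f(x)=a+\varepsilon x$, where $\varepsilon=\pm1$, we have $B(f)(x)=\varepsilon(-1)^ax$.
Hence these maps $f$ form an RB-subgroup of $\Sym(\mathbb Z)$, the infinite dihedral group.
The brace embeds into it as the set of translations.
\end{example}

\section{Consequences}

We keep the notation of Theorem~\ref{main} and write $L(G)=\{L_a\mid a\in G\}$, $M(G)=\{M_a\mid a\in G\}$.
By the formula for $B$, any subgroup of $\Sym(G)$ containing $M(G)$ is an RB-subgroup.

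\subsection{The RB-subgroup generated by a skew left brace}

In~\cite{BG}, the image of $G$ is a normal subgroup of $\widetilde G$, the operator comes from an exact factorization,
and $|\widetilde G|=|G|^2$. Let us show that nothing of this kind is lost by passing to $\Sym(G)$.

Put $\lambda_a=B(L_a)=L_a^{-1}M_a$, that is, $\lambda_a(b)=a^{-1}(a\circ b)$. By~\eqref{RB} and~\eqref{circ},
\begin{equation}\label{lambda}
\lambda_a\lambda_b=\lambda_{a\circ b},\qquad \lambda_aL_b\lambda_a^{-1}=L_a^{-1}L_{a\circ b}=L_{\lambda_a(b)}.
\end{equation}
The second equality shows that $\lambda_a\in\Aut(G,\cdot)$.
So the two facts from which the earlier proofs start now follow from the theorem.
The group $\Lambda=\{\lambda_a\mid a\in G\}$ is a homomorphic image of $(G,\circ)$.

\begin{proposition}\label{small}
Let $E$ be the RB-subgroup of $\Sym(G)$ generated by $L(G)$.

a) The subgroup $L(G)$ is normal in $E$, and $E=L(G)\rtimes\Lambda$.

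b) Each $f\in E$ is uniquely of the form $f=ms$ with $m\in M(G)$, $s\in\Lambda$, and $B(f)=s^{-1}$.

c) If $G$ is finite, then $|E|$ divides $|G|^2$.
\end{proposition}

\begin{proof}
a) By~\eqref{lambda}, $\Lambda$ normalizes $L(G)$, so $L(G)\Lambda$ is a subgroup.
It lies in $E$. It contains all $M_a=L_a\lambda_a$, so it is an RB-subgroup and equals $E$.
Since $L_a\lambda_b$ sends $e$ to $a$, the stabilizer of $e$ in $E$ is $\Lambda$, and $L(G)\cap\Lambda$ is trivial.

b) We have $f=M_{f(e)}B(f)^{-1}$, where $B(f)\in E$ fixes $e$ and so lies in $\Lambda$.
Conversely, $f=M_as$ with $s\in\Lambda$ forces $a=f(e)$.

c) By a), $|E|=|G|\,|\Lambda|$, and $|\Lambda|$ divides $|G|$.
\end{proof}

Thus $E$ is the subgroup of the holomorph mentioned in~\cite[Remark~3.9]{BG}.

A group is {\it complete} if the map $\iota$ sending $g$ to the automorphism $x\mapsto gxg^{-1}$ is an isomorphism onto the automorphism group.
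The companion result of~\cite{BG} on such groups follows from~\eqref{lambda}, by essentially the argument given there.

\begin{corollary}[\cite{BG}]
If $(G,\cdot)$ is complete, then $G=G(C)$ for an RB-operator $C$ on $(G,\cdot)$.
\end{corollary}

\begin{proof}
Put $C(a)=\iota^{-1}(\lambda_a)$. Then $a\circ_C b=a\lambda_a(b)=a\circ b$, and $C(a\circ b)=C(a)C(b)$ by~\eqref{lambda}.
\end{proof}

\subsection{Simple skew left braces}

A nonzero skew left brace is {\it simple} if it has no ideals other than $\{e\}$ and itself.
Ideals are, in particular, normal subgroups of the additive group.
So a skew left brace with a simple additive group is simple.

\begin{corollary}
A skew left brace $G$ of finite order $n$ embeds into an RB-group whose underlying group is the alternating group of degree $4n$.
In particular, each finite skew left brace is a subbrace of a finite simple skew left brace.
\end{corollary}

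\begin{proof}
Let $V$ be the Klein four-group, viewed as a skew left brace with $\circ=\cdot$.
Apply Theorem~\ref{main} to the direct product $K=G\times V$, which contains $G$.
For $k\in K$, each of $L_k$ and $M_k$ has the form $(x,v)\mapsto(\sigma(x),\tau(v))$,
where $\sigma\in\Sym(G)$ and $\tau$ is a translation of $V$.
Translations of $V$ are even, so this permutation has sign $\sgn(\sigma)^4\,\sgn(\tau)^n=1$.
Hence $\Alt(K)$ is an RB-subgroup containing $L(K)$.
For the last claim, we may assume that $n\geq2$, and then the group $\Alt(K)$ is simple.
\end{proof}

\end{document}
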